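\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Mer}{\mathcal{M}}
\newcommand{\pre}{\mathrm{par}}
\newcommand{\out}[2]{\langle #1\rangle^{#2}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title{Neural Network Identifiability\\ by Propagation of Poles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Vla\v{c}i\'c and B\"olcskei proved that sigmoidal nonlinearities can be uniformly approximated by meromorphic ones under which every feed-forward network without cloned neurons is determined, up to relabeling, by its input-output map. This paper gives a short proof of their theorem. It is a single induction over the layers, in one complex variable: near a pole of one layer, the next layer has poles that do not cancel. For the approximants constructed here, cancellation is impossible because the competing poles have different orders. One further lemma recovers the results of Vla\v{c}i\'c and B\"olcskei for their whole family of $\tanh$ series. The proof also admits skip connections, and the function being approximated need only be uniformly continuous.
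\end{abstract}

\section{Introduction}

A neural network is specified by an architecture and a list of parameters, but it is observed through the function it computes. The identifiability problem asks how much of the specification can be recovered from this function. We work in the setting of \cite{VB}.

\begin{definition}[Neural network]\label{def:net}
A neural network $\cN$ of depth $L\geq1$ and layout $(D_0,\dots,D_L)$ consists of weight matrices $W^\ell\in\R^{D_\ell\times D_{\ell-1}}$ without zero rows or zero columns, and bias vectors $\theta^\ell\in\R^{D_\ell}$, for $1\leq\ell\leq L$. Its map under $\rho:\R\to\R$ is the function $\out{\cN}{\rho}:\R^{D_0}\to\R^{D_L}$ obtained by applying $x\mapsto\rho(W^\ell x+\theta^\ell)$ for $\ell=1,\dots,L$ in turn, with $\rho$ evaluated entrywise.
\end{definition}

Networks with one hidden layer were treated by Sussmann \cite{Sussmann} and by Albertini, Sontag, and Maillot \cite{ASM}. Fefferman \cite{Fefferman} identified generic fully connected $\tanh$ networks of any depth from the singularities of their analytic continuations. The observation that the singularities created by one layer accumulate at those of the preceding layer is his, and our proof rests on it.

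Vla\v{c}i\'c and B\"olcskei \cite{VB} constructed nonlinearities for which genericity can be replaced by the necessary condition that no neuron duplicates another. In a sequel \cite{VB2}, they settled identifiability for a class of nonlinearities containing $\tanh$, allowing for skip connections and affine symmetries. That paper is the closest to ours in method: it controls the clustering of poles through local hypotheses on the nonlinearity, called alignment conditions, and our Definition~\ref{def:prop} is a hypothesis of the same kind.

Several later works concern related independence statements. Zhang \cite{Zhang} proves linear independence of deep neurons layer by layer by comparing growth rates, and then passes to generic analytic nonlinearities on bounded parameter sets. Kohn, Marchetti, Massarenti, and Mella \cite{KMMM} reduce the identifiability of polynomial networks to the independence of compositions $\sigma\circ p_j$ with distinct polynomials $p_j$. Grohs and Tr\"odler \cite{GT} use a lemma on ``private poles'' to show that the parameter derivatives of a regular $\tanh$ network are independent.

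\section{Contributions}

Renumbering hidden neurons never changes the map of a network. Neither does shifting outgoing weight between two neurons with identical incoming parameters. This leads to the following two notions.

\begin{definition}[Isomorphism and the no-clones condition]
We write $\cN\simeq\widetilde\cN$ if the two networks have the same depth and layout and differ only in the numbering of the neurons within each of the layers $1,\dots,L-1$. A network is \emph{clones-free} if, for each $\ell$, the rows of the augmented matrix $(W^\ell\,|\,\theta^\ell)$ are distinct. The set of clones-free networks with $D_0=D_{in}$ and $D_L=D_{out}$, of all depths and layouts, is denoted by $\mathscr{N}_{nc}^{D_{in},D_{out}}$.
\end{definition}

\begin{theorem}[Uniqueness Theorem]\label{thm:U}
Let $\rho:\R\to\R$ be uniformly continuous and let $\epsilon>0$. There is a meromorphic function $\sigma$ on $\C$, with $\sigma(\R)\subset\R$ and $\|\rho-\sigma\|_{L^\infty(\R)}<\epsilon$, such that, for all $D_{in},D_{out}$ and all $\cN_1,\cN_2\in\mathscr{N}_{nc}^{D_{in},D_{out}}$,
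\[
\out{\cN_1}{\sigma}=\out{\cN_2}{\sigma}\quad\Longrightarrow\quad\cN_1\simeq\cN_2 .
\]
\end{theorem}

\begin{theorem}[Linear Independence Theorem]\label{thm:LI}
The function $\sigma$ in Theorem~\ref{thm:U} can be chosen so that $\bm1,\out{\cN_1}{\sigma},\dots,\out{\cN_n}{\sigma}$ are linearly independent whenever $\cN_1,\dots,\cN_n\in\mathscr{N}_{nc}^{D_{in},1}$ are pairwise non-isomorphic. Here $\bm1$ is the constant function $1$.
\end{theorem}

These statements contain \cite[Thms.~1 and 2]{VB}, where $\rho$ is a (continuous) piecewise $C^1$ function whose derivative is integrable and of bounded variation. Every such function is uniformly continuous. So is the ReLU, which is not covered in \cite{VB}. Theorems~3 and 4 of \cite{VB} draw the same conclusions for every member of an explicit family of $\tanh$ series. They are contained in Theorems~\ref{thm:Ugen} and \ref{thm:LIgen} below.

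The proof in \cite{VB} takes a minimal counterexample and builds a smaller one. It splits a node into several inputs by Kronecker's theorem, continues analytically in several variables, and then anchors inputs while guarding against new clones. None of these steps is needed here. We show directly that an affine combination of neurons whose deepest member lies in layer $\ell$ has a pole at a point where all earlier layers are holomorphic. The induction step asks only that the poles of $\sum_j\lambda_j\,\sigma\circ f_j$ do not all cancel near a common pole of the $f_j$. We secure this by giving $\sigma$ just one conjugate pair of poles of each order.

Section~III translates isomorphism of networks into equality of formal expressions. Section~IV contains the induction. Section~V verifies the non-cancellation property, first for our approximants and then for the $\tanh$ series of \cite{VB}; the second verification is not needed for Theorems~\ref{thm:U} and \ref{thm:LI}. Section~VI deduces the four theorems. The proofs use only textbook facts about functions of one complex variable, and no result from the works cited above.

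\section{General neural networks and formal neurons}

We recall the graph-theoretic terminology of \cite{VB}.

\begin{definition}[General feed-forward neural network]
A GFNN is a finite directed acyclic graph with the following data. The nodes without parents are the inputs, $V_{in}=\{x_1,\dots,x_d\}$. Every other node $v$ has a bias $\theta_v\in\R$ and a weight $\omega_{vu}\in\R\setminus\{0\}$ for each $u$ in its parent set $\pre(v)$. A set $V_{out}$ of non-input nodes is designated as the outputs. Under $\sigma:\R\to\R$, the input $x_k$ realizes the $k$-th coordinate function on $\R^d$, a non-input node realizes
\[
\out{v}{\sigma}=\sigma\circ\Big(\theta_v+\sum_{u\in\pre(v)}\omega_{vu}\out{u}{\sigma}\Big),
\]
and the network realizes $(\out{w}{\sigma})_{w\in V_{out}}$.

A GFNN is \emph{non-degenerate} if each node is an output or an ancestor of one. It is \emph{clones-free} if no two non-input nodes have the same parents, incoming weights, and bias. A \emph{faithful isomorphism} between GFNNs with the same inputs and outputs is an isomorphism of directed graphs that preserves weights and biases and fixes every input and every output.
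\end{definition}

A network as in Definition~\ref{def:net} is a non-degenerate GFNN, with one edge for each nonzero weight. For such networks faithful isomorphism is the relation $\simeq$, because the layer of a node is the length of any path leading to it from an input.

To compare nodes of different networks, we use the standard device of naming a node by the expression that computes it. This takes the place of the amalgams of \cite{VB}.

\begin{definition}[Formal neuron]
The formal neurons of level $0$ are the symbols $x_1,\dots,x_d$. Recursively, a \emph{combination of level $\ell\geq0$} is a finite formal sum $A=\theta+\sum_u\omega_uu$ with real coefficients, taken over formal neurons of level at most $\ell$, in which some neuron of level $\ell$ has a nonzero coefficient. Two combinations are equal if all their coefficients agree. For each combination $A$ of level $\ell$ there is one formal neuron $[A]$ of level $\ell+1$, whose parents are the $u$ with $\omega_u\neq0$. Constants count as combinations of level $-1$.
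\end{definition}

These expressions realize functions on $\R^d$ through $\out{A}{\sigma}=\theta+\sum_u\omega_u\out{u}{\sigma}$ and $\out{[A]}{\sigma}=\sigma\circ\out{A}{\sigma}$. To the nodes of a clones-free GFNN we assign formal neurons by
\[
e(x_k)=x_k,\qquad e(v)=\Big[\theta_v+\sum_{u\in\pre(v)}\omega_{vu}\,e(u)\Big].
\]
The map $e$ is well defined and injective. To see this, list the nodes with the inputs first and with parents before children. If $e$ is injective on the nodes preceding a non-input node $v$, then no terms merge in the sum above. So $e(v)$ is a formal neuron that records the parents, weights, and bias of $v$, and an earlier node with the same image would be a clone of $v$. The same induction gives $\out{e(v)}{\sigma}=\out{v}{\sigma}$.

\begin{lemma}\label{lem:formal}
Let $\cN_1,\cN_2$ be non-degenerate clones-free GFNNs with the same inputs and outputs, and let $e_1,e_2$ be the corresponding maps. If $e_1(w)=e_2(w)$ for all $w\in V_{out}$, then $\cN_1$ and $\cN_2$ are faithfully isomorphic.
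\end{lemma}

\begin{proof}
By non-degeneracy, the image of $e_j$ consists of the $e_j(w)$, $w\in V_{out}$, and their ancestors. The two images therefore coincide. Both maps are injective and preserve parents, weights, and biases, so $e_2^{-1}\circ e_1$ is a faithful isomorphism.
\end{proof}

\section{Analytic continuation and propagation of poles}

By a \emph{domain} we mean a connected open subset $\Omega$ of the Riemann sphere that contains $\R$. Let $\Mer(\Omega)$ be the space of meromorphic functions on $\Omega$ that are finite and real on $\R$. By the identity theorem, such a function is determined by its restriction to $\R$. If $\sigma\in\Mer(\C)$ and $f\in\Mer(\Omega)$, then $f$ is not identically equal to a pole of $\sigma$, so $\sigma\circ f$ is meromorphic away from the poles of $f$.

\begin{definition}[Propagation of poles]\label{def:prop}
A function $\sigma\in\Mer(\C)$ \emph{propagates poles} if the following holds for every domain $\Omega$ and every $n\geq1$. Whenever $f_1,\dots,f_n\in\Mer(\Omega)$ are distinct and have a common pole $z_0\in\Omega$, and $\lambda_1,\dots,\lambda_n\in\R\setminus\{0\}$, the function $\sum_j\lambda_j\,\sigma\circ f_j$ has a pole in every punctured neighborhood of $z_0$.
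\end{definition}

\begin{prop}\label{prop:main}
If $\sigma$ propagates poles, then the family consisting of $\bm1$ and the functions $\out{u}{\sigma}$, indexed by all formal neurons $u$, is linearly independent.
\end{prop}

\begin{proof}
Fix a finite set $U$ of formal neurons that is closed under taking parents, and consider only combinations of elements of $U$. For such a combination $A$, put
\[
f_A(t)=\out{A}{\sigma}(t,t^2,\dots,t^d),\qquad t\in\R .
\]
We construct domains $\Omega_0\supset\Omega_1\supset\cdots$ with the following property.
\begin{quote}
$(H_\ell)$\quad If $A$ has level at most $\ell$, then $f_A$ extends to an element of $\Mer(\Omega_\ell)$. The extension has a pole in $\Omega_\ell$ if and only if $A$ has level $\ell$.
\end{quote}
This suffices, since it shows that $f_A$ is nonconstant whenever $A$ is not a constant.

For $\ell=0$, let $\Omega_0$ be the whole sphere. Here $f_A$ is a polynomial with the same coefficients as $A$, and it has a pole at $\infty$ unless $A$ is a constant.

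Assume $(H_0),\dots,(H_\ell)$. Obtain $\Omega_{\ell+1}$ from $\Omega_\ell$ by deleting the poles of the functions $f_u$ with $u\in U$ of level $\ell$. The deleted set misses $\R$ and has no limit point in $\Omega_\ell$, so $\Omega_{\ell+1}$ is a domain. If $B$ has level at most $\ell$, then $f_B$ is holomorphic on $\Omega_{\ell+1}$, and so $\sigma\circ f_B\in\Mer(\Omega_{\ell+1})$. It remains to find a pole of $f_A$ when $A$ has level $\ell+1$. In that case
\begin{equation}\label{eq:step}
f_A=f_{A'}+\sum_{j=1}^n\lambda_j\,\sigma\circ f_{B_j},
\end{equation}
where $A'$ has level at most $\ell$, $n\geq1$, the $\lambda_j$ are nonzero, and the $B_j$ are distinct combinations of level $\ell$. The functions $f_{B_j}$ are distinct, since for $j\neq k$ the difference $B_j-B_k$ is either a nonzero constant or has a level between $0$ and $\ell$, where the induction hypothesis applies.

By $(H_\ell)$, the function $f_{B_1}$ has a pole $z_0\in\Omega_\ell$. The term $f_{A'}$ in \eqref{eq:step} is meromorphic at $z_0$, and so is each term $\sigma\circ f_{B_j}$ for which $f_{B_j}(z_0)$ is finite. These terms are thus holomorphic on a punctured neighborhood of $z_0$, which we may take inside $\Omega_{\ell+1}$. The sum of the remaining terms has a pole in this neighborhood, because $\sigma$ propagates poles. This proves $(H_{\ell+1})$.
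\end{proof}

\section{Pole orders and self-avoiding sets}

We first construct the nonlinearities used for Theorems~\ref{thm:U} and \ref{thm:LI}.

\begin{lemma}\label{lem:orders}
Suppose that the poles of $\sigma\in\Mer(\C)$ are exactly the points $k\pm i$, $k=1,2,\dots$, and that the poles $k\pm i$ have order $k$. Then $\sigma$ propagates poles.
\end{lemma}

\begin{proof}
Let $f_j,\lambda_j,z_0$ be as in Definition~\ref{def:prop}. For $j\neq j'$, the function $f_j-f_{j'}$ is nonzero and real on $\R$, so it is none of the constants $0,\pm2i$. Hence, on every sufficiently small punctured neighborhood $D$ of $z_0$, the $f_j$ are holomorphic, their derivatives have no zeros, and their pairwise differences omit the values $0,\pm2i$.

Since $z_0$ is a pole of $f_1$, the set $f_1(D)$ contains all complex numbers of large modulus. Choose $z\in D$ such that $f_1(z)$ is a pole of $\sigma$. As $f_j'(z)\neq0$, each $\sigma\circ f_j$ is either holomorphic at $z$ or has a pole there of the same order as the pole of $\sigma$ at $f_j(z)$. These orders are distinct, because poles of $\sigma$ of equal order differ by $0$ or $\pm2i$. The pole of highest order therefore survives in $\sum_j\lambda_j\,\sigma\circ f_j$.
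\end{proof}

\begin{prop}\label{prop:approx}
For every uniformly continuous $\rho:\R\to\R$ and every $\epsilon>0$, there is a $\sigma\in\Mer(\C)$ that propagates poles and satisfies $\|\rho-\sigma\|_{L^\infty(\R)}<\epsilon$.
\end{prop}

\begin{proof}
Uniform continuity provides a $K$ with $|\rho(x)-\rho(y)|\leq\epsilon/4+K|x-y|$ for all $x,y\in\R$. Hence Weierstrass's Gaussian average
\[
g(z)=\frac{\alpha}{\sqrt\pi}\int_\R\rho(y)\,e^{-\alpha^2(z-y)^2}\,\mathrm{d}y
\]
is entire and real on $\R$, and $\|g-\rho\|_{L^\infty(\R)}\leq\epsilon/4+K/(\alpha\sqrt\pi)<\epsilon/2$ for large $\alpha>0$. Set
\[
\sigma(z)=g(z)+\frac\epsilon2\sum_{k=1}^\infty\frac{2^{-k}}{\big(1+(z-k)^2\big)^k}.
\]
The $k$-th term of the series has modulus at most $2^{-k}$ if $z$ is real, and also if $|z-k|\geq2$. The first bound gives $\|\rho-\sigma\|_{L^\infty(\R)}<\epsilon$. The second shows that $\sigma$ is meromorphic on $\C$, with the poles required in Lemma~\ref{lem:orders}.
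\end{proof}

The rest of this section concerns the family of nonlinearities introduced in \cite{VB}.

\begin{definition}[Self-avoiding set \cite{VB}]
Let $S\subset\R$ be discrete, that is, without limit points in $\R$. It is \emph{self-avoiding} if, for each nonempty finite list of distinct pairs $(N_j,\theta_j)$, with $N_j$ an odd integer and $\theta_j\in\R$, some $t^*\in\R$ satisfies $N_jt^*+\theta_j\in S$ for exactly one $j$.
\end{definition}

For such a set $S$, a real $C$, and nonzero real numbers $c_s$ with $\sum_{s\in S}|c_s|<\infty$, consider
\begin{equation}\label{eq:tanh}
\sigma(z)=C+\sum_{s\in S}c_s\tanh(\pi(z-s)).
\end{equation}
Since $\tanh(\pi z)$ is bounded on $|\mathrm{Re}\,z|\geq1$, we have $\sigma\in\Mer(\C)$. The poles of $\sigma$ are simple. Its residue $r(w)$ at $w$ equals $c_s/\pi$ if $w\in s+i(\Z+\frac12)$ with $s\in S$, and is $0$ at all other points.

Step~1 of the next proof is the way self-avoidance is used in \cite{VB}. Poles are also compared along lines in \cite{VB2}, by density arguments; here the pigeonhole principle is enough.

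\begin{lemma}\label{lem:tanh}
Every function of the form \eqref{eq:tanh} propagates poles.
\end{lemma}

\begin{proof}
Let $f_j,\lambda_j,z_0$ be as in Definition~\ref{def:prop}, numbered so that $f_1$ has the smallest pole order $m$ at $z_0$. Suppose that $\sum_j\lambda_j\,\sigma\circ f_j$ has no pole in some punctured neighborhood of $z_0$.

\emph{Step 1: A progression of poles.} Let $J$ be the set of $j$ with $f_j\in\Q f_1+\R$. Choose a rational multiple $h$ of $f_1$ such that $f_j=N_jh+\theta_j$ for $j\in J$, where the $\theta_j$ are real and the $N_j$ are nonzero integers with greatest common divisor $1$. The pairs $(N_j,\theta_j)$ are distinct, and some $N_j$ is odd. By self-avoidance, there is a $t^*\in\R$ such that exactly one $j\in J$ has both $N_j$ odd and $N_jt^*+\theta_j\in S$. Put $w_k=t^*+i(k+\frac12)$ for $k\in\Z$. That same index is the only $j\in J$ for which $N_jw_k+\theta_j$ is a pole of $\sigma$. Consequently, the residue of $\sum_{j\in J}\lambda_j\,\sigma(N_jw+\theta_j)$ at $w_k$ is a number $\kappa\neq0$ independent of $k$.

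\emph{Step 2: Taking $h$ as the variable.} Choose a local coordinate $\zeta$ centered at $z_0$ in which $h=\zeta^{-m}$. On a half-plane $\mathrm{Im}\,w>R$ with $R$ large, let $g_j(w)$ be the value of $f_j$ at $\zeta=w^{-1/m}$, using the principal branch. Thus $g_j(w)=N_jw+\theta_j$ for $j\in J$. For every $j$, the derivative $g_j'(w)$ is the value at $\zeta=w^{-1/m}$ of the quotient $(\mathrm{d}f_j/\mathrm{d}\zeta)/(\mathrm{d}h/\mathrm{d}\zeta)$. This quotient is meromorphic at $\zeta=0$ and, by the minimality of $m$, does not vanish there. So, as $w\to\infty$, $g_j'(w)$ tends to a limit $a_j\neq0$, possibly infinite. If $a_j$ is finite, the Taylor expansion of the quotient shows that
\begin{equation}\label{eq:alt}
g_j'\equiv a_j\qquad\text{or}\qquad g_j'(w)-a_j=(b+o(1))\,w^{-q}\quad\text{for some }b\neq0,\ q>0 .
\end{equation}

\emph{Step 3: The other terms cannot cancel the progression.} For large $k$, the function $\sum_j\lambda_j\,\sigma\circ g_j$ has no pole at $w_k$, and therefore
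\[
\kappa+\sum_{j\notin J}\lambda_j\,\frac{r(g_j(w_k))}{g_j'(w_k)}=0 .
\]
Put $\eta=|\kappa|/\sum_j|\lambda_j|$. For each large $k$, some $j\notin J$ then satisfies $|r(g_j(w_k))|\geq\eta\,|g_j'(w_k)|$. Since $r$ is bounded, this $j$ has finite $a_j$ once $k$ is large enough. Since the $|g_j'(w_k)|$ stay bounded away from $0$ and $\sum_s|c_s|<\infty$, we also have $g_j(w_k)\in s+i(\Z+\frac12)$ for some $s$ in a finite set independent of $k$.

Color each large $k$ with such a pair $(j,s)$. There is a finite number $M$ of colors, and among any $M+1$ consecutive large integers two have the same color. Hence there are a color $(j,s)$ and a $p\in\{1,\dots,M\}$ such that $k$ and $k+p$ both have this color for infinitely many $k$. For these $k$,
\[
\Delta_k:=\int_0^pg_j'(w_k+iy)\,\mathrm{d}y=\frac{g_j(w_{k+p})-g_j(w_k)}{i}\in\Z .
\]
As $\Delta_k\to pa_j$, it follows that $pa_j\in\Z$, and that $\Delta_k=pa_j$ for infinitely many $k$. The second alternative in \eqref{eq:alt} would give $\Delta_k-pa_j=(pb+o(1))\,w_k^{-q}\neq0$ for all large $k$. So $g_j'\equiv a_j$. Thus $f_j-a_jh$ is constant on an open set, and hence on $\Omega$. Here $a_j$ is rational, and evaluation on $\R$ shows that the constant is real. This means that $j\in J$, a contradiction.
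\end{proof}

\section{The main theorems}

\begin{theorem}\label{thm:Ugen}
Let $\sigma$ be of the form \eqref{eq:tanh}, or any other function that propagates poles. If two non-degenerate clones-free GFNNs $\cN_1,\cN_2$ with the same inputs and outputs satisfy $\out{\cN_1}{\sigma}=\out{\cN_2}{\sigma}$, then they are faithfully isomorphic.
\end{theorem}

\begin{theorem}\label{thm:LIgen}
Let $\sigma$ be as in Theorem~\ref{thm:Ugen}. Let $\cN_1,\dots,\cN_n$ be non-degenerate clones-free GFNNs with the same inputs and the same single output $v_{out}$, no two of which are faithfully isomorphic. Then $\bm1,\out{\cN_1}{\sigma},\dots,\out{\cN_n}{\sigma}$ are linearly independent.
\end{theorem}

Theorems~3 and 4 of \cite{VB} are the case of layered networks and nonlinearities \eqref{eq:tanh}. The latter theorem is phrased in terms of extensional isomorphisms, which may permute the outputs; for a single output these are the faithful ones.

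\begin{proof}[Proof of Theorems~\ref{thm:U} and \ref{thm:LI}]
Apply Theorems~\ref{thm:Ugen} and \ref{thm:LIgen} to the function $\sigma$ of Proposition~\ref{prop:approx}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LIgen}]
The function $\sigma$ propagates poles, by hypothesis or by Lemma~\ref{lem:tanh}. The formal neurons $e_j(v_{out})$ realize the functions $\out{\cN_j}{\sigma}$, and they are distinct by Lemma~\ref{lem:formal}. Proposition~\ref{prop:main} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Ugen}]
Again $\sigma$ propagates poles. For each output $w$, the formal neurons $e_1(w)$ and $e_2(w)$ realize the same function, so they are equal by Proposition~\ref{prop:main}. Lemma~\ref{lem:formal} gives the claim.
\end{proof}

\begin{remark}
If $\sigma$ propagates poles, then so does $\sigma(\beta\,\cdot)$ for every real $\beta\neq0$, as one sees by replacing $f_j$ with $\beta f_j$. The approximants of $\rho$ chosen in \cite{VB} are such rescalings of \eqref{eq:tanh}. Our argument therefore proves uniqueness and linear independence for those approximants as well.
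\end{remark}

\begin{thebibliography}{9}

\bibitem{VB}
V.~Vla\v{c}i\'c and H.~B\"olcskei, ``Neural network identifiability for a family of sigmoidal nonlinearities,'' \emph{Constructive Approximation}, vol.~55, 2022. arXiv:1906.06994.

\bibitem{Sussmann}
H.~J. Sussmann, ``Uniqueness of the weights for minimal feedforward nets with a given input-output map,'' \emph{Neural Networks}, vol.~5, no.~4, pp.~589--593, 1992.

\bibitem{ASM}
F.~Albertini, E.~D. Sontag, and V.~Maillot, ``Uniqueness of weights for neural networks,'' in \emph{Artificial Neural Networks for Speech and Vision}. Chapman and Hall, 1993.

\bibitem{Fefferman}
C.~Fefferman, ``Reconstructing a neural net from its output,'' \emph{Revista Matem\'atica Iberoamericana}, vol.~10, no.~3, pp.~507--555, 1994.

\bibitem{VB2}
V.~Vla\v{c}i\'c and H.~B\"olcskei, ``Affine symmetries and neural network identifiability,'' \emph{Advances in Mathematics}, vol.~376, 2021. arXiv:2006.11727.

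\bibitem{Zhang}
L.~Zhang, ``Linear independence of generalized neurons and related functions,'' arXiv:2410.03693, 2024.

\bibitem{KMMM}
K.~Kohn, G.~L. Marchetti, A.~Massarenti, and M.~Mella, ``Linear independence of polynomial compositions and identifiability of deep neural networks,'' arXiv:2608.27113, 2026.

\bibitem{GT}
P.~Grohs and M.~Tr\"odler, ``Full rank and stable sampling of $\tanh$ networks,'' arXiv:2611.25867, 2026.

\end{thebibliography}
\end{document}
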